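\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\triple}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dt}{\Delta t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hT}{h_{\mathcal T}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bphi}{\boldsymbol\phi}
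\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\brho}{\boldsymbol\varrho}
\newcommand{\BU}{\boldsymbol U}
\newcommand{\BV}{\boldsymbol V}
\newcommand{\BW}{\boldsymbol W}
\newcommand{\BE}{\boldsymbol E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CU}{\mathcal U}

\title{Blow-up with quasi-static subscales and unconditional convergence with
dynamic subscales for residual-based VMS approximations of incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study residual-based variational multiscale (VMS) turbulence models for the
incompressible Navier--Stokes equations, with their cross-stress and
Reynolds-stress terms retained. The energy stability of the standard model, which
has quasi-static subscales, has been an open question. We answer it in the negative
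by constructing unforced semi-discrete solutions that blow up in finite time, on a
uniform mesh, with the usual parameters and any viscosity. With generalised-$\alpha$
time stepping the same mode yields undamped periodic solutions and, for the midpoint
rule, unbounded ones. For the skew-symmetric model with dynamic non-linear subscales
we prove that the fully discrete solutions converge, along a subsequence, to a
Leray--Hopf solution, for data of any size and with no relation between the mesh
size $h$ and the time step $\dt$. If the flow is smooth and the stabilisation does
not degenerate at stagnation points, the midpoint version with elements of any
degree $k\ge1$ has error $O((\nu+h)^{1/2}h^k+\dt^2)$, with no negative powers of the
viscosity $\nu$ in the constant. The proof compares the dynamic subscale with the
interpolation error, rather than with zero, which makes the leading convective error
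cancel.
\end{abstract}

\section{Introduction}

Residual-based variational multiscale methods are among the most widely used finite
element tools for large-eddy simulation. Following \cite{Hughes1995,Hughes1998}, the
velocity is written as the sum of a finite element function $\bu_h$ and a subscale
$\tilde\bu$, and the subscale is computed from the residual of the momentum
equation. Inserting this splitting into the convective term produces the SUPG term
\cite{BrooksHughes1982}, a second cross stress, and a Reynolds stress
$\tilde\bu\otimes\tilde\bu$. The last two are what distinguish the resulting
turbulence model from a classical stabilised method. No eddy viscosity is added.

The standard model of this type is due to Bazilevs, Calo, Cottrell, Hughes, Reali
and Scovazzi \cite{Bazilevs2007}. Its subscale is quasi-static, that is, a multiple
of the current residual. The model has been applied to many turbulent and
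engineering flows, but its numerical analysis has been missing; see the survey
\cite{Ahmed2017}. Ten Eikelder and Akkerman \cite{tenEikelder2018} examined the
energy balance of residual-based formulations and proposed a modification that
excludes artificial energy production. Evans, Kamensky and Bazilevs
\cite{Evans2020} point out that the quasi-static model, although successful in
practice, is not known to be energy stable.

A second family of models, due to Codina \cite{Codina2002} and to Codina, Principe,
Guasch and Badia \cite{Codina2007}, keeps the time derivative of the subscale and
integrates an ordinary differential equation at each quadrature point. With a
skew-symmetric convective term, such models satisfy an energy inequality
\cite{Colomes2015,tenEikelder2018,Evans2020}. The available convergence proofs
concern linear problems: the transient Stokes equations \cite{BadiaCodina2009} and,
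for a variant with a subscale pressure, the steady Oseen equations
\cite{Evans2020,Calfy2021}. In the last two papers the extension to the non-linear
problem is supported by computations.

More is known for methods without a Reynolds stress. For orthogonal dynamic
subscales, long-time stability was proved in \cite{Badia2010}, and semi-discrete
convergence to weak and to suitable weak solutions in \cite{Badia2014,Badia2017}.
For term-by-term dynamic subscales, Barrenechea et al.\ \cite{Barrenechea2026} give
semi-discrete error bounds for generalised Newtonian fluids when the solution is
small and the viscosity large. Error bounds of order $k+\frac12$ that are uniform in
the viscosity are known for space-time streamline diffusion and SUPG methods
\cite{JohnsonSaranen1986,HansboSzepessy1990,Beirao2024} and for symmetric
stabilisations \cite{BurmanFernandez2007,deFrutos2019}. When a residual-based
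stabilisation is combined with finite differences in time, small time steps are
delicate even for scalar transport \cite{Burman2010,JohnNovo2011}.

Two basic questions about the residual-based turbulence models themselves have
therefore remained open. Is the quasi-static model energy stable? Does the dynamic
model, with all its non-linear terms, converge to a solution of the Navier--Stokes
equations? This paper answers both.

The answer to the first question is no. On a uniform periodic mesh of multilinear
elements, a checkerboard velocity spans an invariant line of the model of
\cite{Bazilevs2007}. On this line the model reduces to one scalar equation. The
Reynolds stress contains $\partial_t\bu_h$, and above an explicit amplitude it makes
the effective mass of the mode negative. The dissipative terms then feed the mode,
and the kinetic energy becomes infinite in finite time
(Theorem~\ref{thm:blowup}). This happens for the conservative, skew-symmetric and
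convective forms alike. The fully discrete scheme, with the time-step-dependent
parameter and the time integrator of \cite{Bazilevs2007}, has unforced solutions
that never decay (Theorem~\ref{thm:alpha}).

The answer to the second question is yes. We consider the skew-symmetric dynamic
model as it is implemented, with equal-order elements, subscales stored at the
quadrature points, and stabilisation parameters that depend pointwise on
$\bu_h+\tilde\bu$. On shape-regular meshes, every sequence of fully discrete
solutions with $h,\dt\to0$ has a subsequence that converges to a Leray--Hopf
solution (Theorem~\ref{thm:weak}). The word `unconditional' in the title refers to
the absence of any coupling between $h$ and $\dt$. For smooth solutions of any size
we obtain the order $k+\frac12$ uniformly in the viscosity, for every $k\ge1$ and
without any maximum-norm bound on the discrete solution (Theorem~\ref{thm:error}).
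To our knowledge these are the first convergence results for a residual-based VMS
model that includes the Reynolds stress. As in \cite{Badia2010,Barrenechea2026}, we
eliminate the pressure by working with pairs whose sum is discretely solenoidal. The
main step is then to compare the subscale with the projected interpolation error of
the exact velocity. The convective consistency error cancels against the SUPG term,
and no estimate of the acceleration or of the pressure gradient is needed.

The scope of these results should be stated precisely. The data in the
counterexample oscillate at the mesh scale, so it does not exclude convergence of
the quasi-static model for a fixed smooth flow. The bound that is uniform in the
viscosity requires a positive reference speed in the stabilisation parameter,
whereas Theorem~\ref{thm:weak} does not.

Section~\ref{sec:notation} collects the notation and the finite element tools, and
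Section~\ref{sec:problem} states the flow problem and the two models. The
counterexamples are constructed in Section~\ref{sec:static}. Existence, stability,
convergence and the error estimate for the dynamic model are proved in
Section~\ref{sec:dynamic}. Section~\ref{sec:conclusions} closes the paper.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Notation}

Let $d\in\{2,3\}$. The domain $\Omega$ is either a bounded Lipschitz polyhedron, in
which case $V=H^1_0(\Omega)^d$, or the torus $\mathbb T^d=(\mathbb R/\mathbb Z)^d$,
in which case $V=H^1(\mathbb T^d)^d$. We write $(\cdot,\cdot)$ and $\norm\cdot$ for
the inner product and norm of $L^2(\Omega)$, and $\norm\cdot_\infty$ for the maximum
norm. The semi-norms of $H^m$ and $W^{m,\infty}$ are $|\cdot|_m$ and
$|\cdot|_{m,\infty}$. A subscript $K$ restricts a norm to the set $K$.

Let $\mathscr D$ be the space of smooth solenoidal fields with compact support in
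$\Omega$, and $H$ its closure in $L^2(\Omega)^d$. We shall use the orthogonal
decomposition $L^2(\Omega)^d=H\oplus\nabla H^1(\Omega)$; see
\cite[Chapter~I]{Temam1984}. The constant hidden in $\lesssim$ depends only on $d$,
the polynomial degree, the shape regularity and the quadrature rule.

\subsection{Preliminaries}

Let $\{\mathcal T_h\}$ be a shape-regular family of conforming meshes, not
necessarily quasi-uniform. The element $K$ has diameter $h_K$, the function $\hT$
equals $h_K$ on $K$, and $h=\max_Kh_K\le1$. Fix $k\ge1$. Either all elements are
simplices and $\mathcal P(K)=P_k(K)$, or all are affine images of $[-1,1]^d$ and
$\mathcal P(K)$ is the mapped space $Q_k$. In both cases $\mathcal P(K)$ is
invariant under differentiation. We set
\[
W_h=\{\bw\in L^2(\Omega)^d:\ \bw|_K\in\mathcal P(K)^d\ \ \forall K\},\qquad
S_h=\{q\in C(\overline\Omega):\ q|_K\in\mathcal P(K)\ \ \forall K\},
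\]
and $V_h=S_h^d\cap V$, $Q_h=S_h/\mathbb R$. Second derivatives of finite element
functions are taken elementwise. We use the standard local inverse inequalities, and
fix a constant $c_{\rm inv}\ge0$ such that
\begin{equation}\label{eq:inverse}
h_K\norm{\Delta\bv_h}_K\le c_{\rm inv}\norm{\nabla\bv_h}_K
\qquad\forall\bv_h\in S_h^d,\quad K\in\mathcal T_h .
\end{equation}

Let $\Pi$ be the $L^2$-projection onto $W_h$ and $I_h$ the Lagrange interpolant. For
$\mathcal I\in\{\Pi,I_h\}$ one has (see \cite[Chapter~11]{ErnGuermond2021})
\begin{equation}\label{eq:approx}
\begin{aligned}
|\bv-\mathcal I\bv|_{m,K}&\lesssim h_K^{k+1-m}|\bv|_{k+1,K},&&0\le m\le2,\\
|\bv-\mathcal I\bv|_{m,\infty,K}&\lesssim h_K^{\ell-m}|\bv|_{\ell,\infty,K},
&&0\le m\le\ell,\quad \ell\in\{1,2\},
\end{aligned}
\end{equation}
and also $\norm{\bv-\Pi\bv}\lesssim h^k|\bv|_k$. Since $\nabla S_h\subset W_h$,
\begin{equation}\label{eq:Pisol}
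(\Pi\bw,\nabla q_h)=0\qquad\forall\bw\in H,\quad q_h\in S_h .
\end{equation}

\begin{assumption}\label{ass:quadrature}
The quadrature rule on each element is the image of a fixed reference rule. It has
positive weights and is exact for every product of three functions of
$\mathcal P(K)$.
\end{assumption}

This assumption is made throughout. For $Q_1$ elements it is satisfied by the usual
$2^d$-point Gauss rule. Let $(\cdot,\cdot)_h$ and $\norm\cdot_h$ be the inner
product and norm computed by quadrature, and let $\widetilde V_h$ be the space of
all $\mathbb R^d$-valued functions on the quadrature points, counted element by
element. The two inner products agree on $W_h$, so we regard $W_h$ as a subspace of
$\widetilde V_h$. The $(\cdot,\cdot)_h$-orthogonal projection of $\widetilde V_h$
onto $W_h$ is denoted by $\widetilde\Pi$. If $\bv|_K$ is a polynomial of degree
bounded in terms of $k$ and $d$, then
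\begin{equation}\label{eq:equiv}
\norm\bv_{h,K}\le|K|^{1/2}\norm\bv_{\infty,K}\lesssim\norm\bv_K .
\end{equation}

We need the following form of the well-known discrete commutator property
\cite{Bertoluzza1999}. It was used for a similar purpose in
\cite{BurmanFernandez2007}.

\begin{lemma}[Discrete commutator]\label{lem:commutator}
Let $\bw_h,\bv_h\in S_h^d$ and $\zeta=\bw_h\cdot\bv_h-I_h(\bw_h\cdot\bv_h)$. Then
\[
\norm{\nabla\zeta}+\norm{\nabla\zeta}_h\lesssim\norm{\nabla\bw_h}_\infty\norm{\bv_h}.
\]
\end{lemma}

\begin{proof}
Fix $\bx_K\in K$ and put $\varphi=(\bw_h-\bw_h(\bx_K))\cdot\bv_h$. Since $I_h$
reproduces $\bw_h(\bx_K)\cdot\bv_h$, we have $\zeta=\varphi-I_h\varphi$ on $K$. Hence
$\norm{\nabla\zeta}_{\infty,K}\lesssim h_K^{-1}\norm\varphi_{\infty,K}
\le\norm{\nabla\bw_h}_\infty\norm{\bv_h}_{\infty,K}$. Multiply by $|K|^{1/2}$, use
\eqref{eq:equiv}, square and sum over $K$.
\end{proof}

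\section{Continuous problem and finite element formulations}\label{sec:problem}

\subsection{Governing equations and weak formulation}

Given $0<T<\infty$, a viscosity $\nu\ge0$, a force $\bff\in L^2(0,T;L^2(\Omega)^d)$
and $\bu_0\in H$, we consider
\begin{equation}\label{eq:NS}
\partial_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=\bff,\qquad\div\bu=0
\quad\text{in }\Omega\times(0,T),\qquad\bu(0)=\bu_0,
\end{equation}
with no-slip or periodic boundary conditions. For $\nu>0$, a \emph{Leray--Hopf
solution} is a weakly continuous map $\bu:[0,T]\to H$ that belongs to $L^2(0,T;V)$
and satisfies, for all $t\in[0,T]$ and $\bphi\in\mathscr D$,
\begin{gather}
(\bu(t)-\bu_0,\bphi)+\int_0^t\bigl\{(\bu\cdot\nabla\bu,\bphi)
+\nu(\nabla\bu,\nabla\bphi)\bigr\}\dd s=\int_0^t(\bff,\bphi)\dd s,\label{eq:weak}\\
\frac12\norm{\bu(t)}^2+\nu\int_0^t\norm{\nabla\bu}^2\dd s
\le\frac12\norm{\bu_0}^2+\int_0^t(\bff,\bu)\dd s.\label{eq:leray}
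\end{gather}

\subsection{Residual-based VMS formulation with quasi-static subscales}

In both models $\ba=\bu_h+\tilde\bu$ denotes the total velocity. The semi-discrete
quasi-static model seeks $(\bu_h,p_h)(t)\in V_h\times Q_h$ such that
\begin{align}
(\partial_t\bu_h,\bv_h)-(\ba\otimes\ba,\nabla\bv_h)_h
+\omega\,(\ba,\nabla(\bu_h\cdot\bv_h))_h+2\nu(\nabla^s\bu_h,\nabla^s\bv_h)\quad&
\notag\\
-(p_h,\div\bv_h)+(\tau_C\div\bu_h,\div\bv_h)_h&=(\bff,\bv_h),\label{eq:S1}\\
(\div\bu_h,q_h)-(\tilde\bu,\nabla q_h)_h&=0\label{eq:S2}
\end{align}
for all $(\bv_h,q_h)\in V_h\times Q_h$, where $\nabla^s$ is the symmetric gradient
and
\begin{equation}\label{eq:S3}
\tilde\bu=-\tau_M\bigl(\partial_t\bu_h+\bu_h\cdot\nabla\bu_h-\nu\Delta\bu_h
+\nabla p_h-\bff\bigr).
\end{equation}
The model of \cite{Bazilevs2007} is the conservative form $\omega=0$. The choices
$\omega=\frac12$ and $\omega=1$ give its skew-symmetric and convective forms, and we
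allow any $\omega\in[0,1]$. The parameters are
\[
\tau_M=\Bigl(\frac{C_t}{\dt^2}+\bu_h\cdot G\bu_h+C_I\nu^2\,G:G\Bigr)^{-1/2},
\qquad\tau_C=\frac1{\tau_M\,\boldsymbol g\cdot\boldsymbol g}.
\]
Here $G_{ij}=\sum_l\partial_i\hat x_l\,\partial_j\hat x_l$ and
$g_i=\sum_l\partial_i\hat x_l$, with $\hat\bx$ the reference coordinates, and
$C_I>0$. The original choice is $C_t=4$, while $C_t=0$ gives a parameter that is
independent of the time step. On a cube with edge length $h$,
\begin{equation}\label{eq:taucube}
\tau_M=\Bigl(\kappa^2+\frac{4|\bu_h|^2}{h^2}\Bigr)^{-1/2},\qquad
\tau_C=\frac{h^2}{4d\,\tau_M},\qquad
\kappa=\Bigl(\frac{C_t}{\dt^2}+\frac{16\,d\,C_I\nu^2}{h^4}\Bigr)^{1/2}.
\end{equation}
In the semi-discrete model, $\kappa\ge0$ is simply a given constant.

The time integrator of \cite{Bazilevs2007} is the generalised-$\alpha$ method
\cite{Jansen2000}. For $\rho\in[0,1]$ put $\alpha_f=\gamma=1/(1+\rho)$ and
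$\alpha_m=(3-\rho)/(2+2\rho)$. A step from $(\bu_h^n,\dot\bu_h^n)$ to
$(\bu_h^{n+1},\dot\bu_h^{n+1})$ requires that
\begin{equation}\label{eq:kinematic}
\bu_h^{n+1}-\bu_h^n=\dt\bigl(\gamma\dot\bu_h^{n+1}+(1-\gamma)\dot\bu_h^n\bigr),
\end{equation}
and that \eqref{eq:S1}--\eqref{eq:S3} hold, for some pressure, with $\bu_h$ and
$\partial_t\bu_h$ replaced by the stage values
\begin{equation}\label{eq:stages}
\alpha_f\bu_h^{n+1}+(1-\alpha_f)\bu_h^n\qquad\text{and}\qquad
\alpha_m\dot\bu_h^{n+1}+(1-\alpha_m)\dot\bu_h^n .
\end{equation}
The customary value is $\rho=\frac12$. For $\rho=1$ this is the midpoint rule, and
the second stage value equals $(\bu_h^{n+1}-\bu_h^n)/\dt$.

\subsection{Residual-based VMS formulation with dynamic subscales}

The second model is the dynamic non-linear algebraic subgrid scale method of
\cite{Codina2007}, with the skew-symmetric convective term used in
\cite{Colomes2015,Evans2020}. At a quadrature point of $K$ its parameters are
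\begin{equation}\label{eq:tau}
\tau_1(\ba)=\Bigl(c_1\frac\nu{h_K^2}+c_2\frac{\CU+|\ba|}{h_K}\Bigr)^{-1},\qquad
\tau_2(\ba)=\frac{h_K^2}{c_1\tau_1(\ba)} .
\end{equation}
The constant $\CU\ge0$ is a reference speed, and $\CU=0$ is the usual definition. We
always assume that $c_1,c_2>0$, $c_1\ge4c_{\rm inv}^2$ and $\nu+\CU>0$.

We discretise in time by the $\theta$-method with $\theta\in[\frac12,1]$. Let
$\dt=T/N$ and $t_n=n\dt$, let $\bff^n$ be the mean of $\bff$ over $(t_n,t_{n+1})$,
and set $\ba^0=\Pi\bu_0$. Given $\ba^n\in\widetilde V_h$, a step consists in finding
$\ba^{n+1}\in\widetilde V_h$ and stage values
$(\bu_h,\tilde\bu,p_h)\in V_h\times\widetilde V_h\times Q_h$ such that, with
$\delta\ba^n=(\ba^{n+1}-\ba^n)/\dt$,
\begin{equation}\label{eq:D0}
\ba=\bu_h+\tilde\bu=\theta\ba^{n+1}+(1-\theta)\ba^n
\end{equation}
and
\begin{align}
(\delta\ba^n,\bv_h)_h+\tfrac12(\ba\cdot\nabla\bu_h,\bv_h)_h
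-\tfrac12(\ba\cdot\nabla\bv_h,\bu_h)_h+\nu(\nabla\bu_h,\nabla\bv_h)\quad&\notag\\
-(p_h,\div\bv_h)-(\tilde\bu,\ba\cdot\nabla\bv_h+\sigma\nu\Delta\bv_h)_h
+(\tau_2\div\bu_h,\div\bv_h)_h&=(\bff^n,\bv_h),\label{eq:D1}\\
(\div\bu_h,q_h)-(\tilde\bu,\nabla q_h)_h&=0,\label{eq:D2}\\
\delta\ba^n+\tau_1^{-1}\tilde\bu+\ba\cdot\nabla\bu_h-\nu\Delta\bu_h+\nabla p_h
&=\Pi\bff^n.\label{eq:D3}
\end{align}
The first two equations hold for all $(\bv_h,q_h)\in V_h\times Q_h$, and the third
at every quadrature point. The parameter $\sigma\in\{0,1\}$ allows the adjoint
viscous term to be kept or dropped. When the step must be indicated, the stage
values carry the superscript $n+\theta$.

\begin{remark}
Applying the $\theta$-method to $\bu_h$ and $\tilde\bu$ separately gives the same
stage values, because only their sum is differentiated in time. The Reynolds stress
is contained in $(\tilde\bu,\ba\cdot\nabla\bv_h)_h$. Besides the time derivative of
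the subscale, there is a second structural difference from \eqref{eq:S3}: the
residual and the parameters use $\ba$ in place of $\bu_h$ as the convecting field.
\end{remark}

Let $X_h=V_h\times\widetilde V_h$. For $\BU=(\bu_h,\tilde\bu)$ and
$\BV=(\bv_h,\tilde\bv)$ in $X_h$, and $\bb\in\widetilde V_h$, we write
$\BV^*=\bv_h+\tilde\bv$ and
\begin{align*}
\CC(\bb;\BU,\BV)&=\tfrac12(\bb\cdot\nabla\bu_h,\bv_h)_h
-\tfrac12(\bb\cdot\nabla\bv_h,\bu_h)_h
+(\bb\cdot\nabla\bu_h,\tilde\bv)_h-(\bb\cdot\nabla\bv_h,\tilde\bu)_h,\\
\CA(\bb;\BU,\BV)&=\nu(\nabla\bu_h,\nabla\bv_h)-\nu(\Delta\bu_h,\tilde\bv)_h
-\sigma\nu(\tilde\bu,\Delta\bv_h)_h\\
&\quad+(\tau_1^{-1}(\bb)\tilde\bu,\tilde\bv)_h
+(\tau_2(\bb)\div\bu_h,\div\bv_h)_h .
\end{align*}
The form $\CC$ is trilinear and $\CC(\bb;\BV,\BV)=0$. Equation \eqref{eq:D2} says
that $\BU$ belongs to
\[
Z_h=\{\BV\in X_h:\ (\BV^*,\nabla q_h)_h=0\ \ \forall q_h\in S_h\}.
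\]
Equations \eqref{eq:D1} and \eqref{eq:D3} together are equivalent to
\begin{equation}\label{eq:compact}
(\delta\ba^n,\BV^*)_h+\CC(\ba;\BU,\BV)+\CA(\ba;\BU,\BV)+(\nabla p_h,\BV^*)_h
=(\Pi\bff^n,\BV^*)_h\qquad\forall\BV\in X_h,
\end{equation}
and the pressure term vanishes for $\BV\in Z_h$.

\section{Instability of the quasi-static formulation}\label{sec:static}

In this section $\Omega=\mathbb T^d$ and $\bff=\boldsymbol0$. The mesh consists of
cubes, and $h$ denotes their edge length, with $1/h$ an even integer. We use $Q_1$
elements, the $2^d$-point Gauss rule and the parameters \eqref{eq:taucube}.

\subsection{An invariant checkerboard mode}

On the slab $ih\le x_1\le(i+1)h$ put $y=x_1-(i+\frac12)h$, and define
\[
\bchi(\bx)=\bigl((-1)^iy,\,0,\dots,0\bigr).
\]
This field is continuous and periodic, so $\bchi\in V_h$. It satisfies
$\norm\bchi_\infty=h/2$ and $\norm\bchi=h/\sqrt{12}$. It is an admissible initial
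velocity in the usual senses. First, $(\div\bchi,q_h)=0$ for all $q_h\in S_h$,
because on each element $\bchi$ is odd in $y$ and $\partial_1q_h$ is independent of
$y$. Second, $\bchi$ is the nodal interpolant of the smooth solenoidal field
\[
-\frac h2\Bigl(\cos\frac{\pi x_1}h\cos\frac{2\pi x_2}h,\
\frac12\sin\frac{\pi x_1}h\sin\frac{2\pi x_2}h\Bigr),
\]
with a zero third component if $d=3$.

\begin{lemma}[Reduction to a scalar equation]\label{lem:reduction}
Let $s,\dot s\in\mathbb R$ with $\kappa+|s|>0$, and put
$\tau=(\kappa^2+s^2/3)^{-1/2}$. Equations \eqref{eq:S1}--\eqref{eq:S3} hold with
$\bu_h=s\bchi$, $\partial_t\bu_h=\dot s\bchi$ and $p_h=0$ if and only if
\begin{equation}\label{eq:scalar}
\bigl(1-2\tau^2s^2\bigr)\dot s
+\Bigl(2(1-\omega)\tau s^2+\frac3{d\,\tau}+\frac{24\nu}{h^2}\Bigr)s=0 .
\end{equation}
\end{lemma}

\begin{proof}
At every Gauss point $y^2=h^2/12$. Therefore $\tau_M=\tau$ and $\tau_C=h^2/(4d\tau)$
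at all Gauss points. The fields $\bu_h$, $\tilde\bu$ and $\ba$ have only a first
component, and on the $i$th slab these components are
\[
u=(-1)^isy,\qquad\tilde u=-\tau\bigl((-1)^i\dot s+s^2\bigr)y,\qquad
a=\bigl((-1)^i(s-\tau\dot s)-\tau s^2\bigr)y .
\]
These expressions define elements of $W_h$. By Assumption~\ref{ass:quadrature}, all
the quadrature sums are therefore exact integrals. The left-hand side of
\eqref{eq:S2} equals $-(a,\partial_1q_h)$, which vanishes since $a$ is odd in $y$.

Consider \eqref{eq:S1}. If $\bv_h$ has only a $j$th component $v_j$, with $j\ge2$,
the only term that is not identically zero is the integral of $\partial_jv_j$
against a function of $x_1$. It vanishes by periodicity. If $\bv_h$ has only a first
component, we may replace this component by its mean $v(x_1)$ over the remaining
variables. The function $v$ is continuous, periodic and piecewise linear. Let $m_i$
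be its slope on the $i$th slab, so that $\sum_im_i=0$, and put
$S=h\sum_i(-1)^im_i$. On the $i$th slab, $(uv)'$ is a constant plus
$2(-1)^ism_iy$. Using $\int y\dd y=0$, $\int y^2\dd y=h^3/12$ and $\sum_im_i=0$, we
find
\begin{align*}
(\partial_t\bu_h,\bv_h)&=\frac{h^2}{12}\,\dot s\,S,&
-(a^2,v')&=\frac{h^2}{12}\,2\tau s^2(s-\tau\dot s)\,S,\\
(a,(uv)')&=-\frac{h^2}{12}\,2\tau s^3S,&
(2\nu+\tau_C)(u',v')&=\Bigl(2\nu+\frac{h^2}{4d\,\tau}\Bigr)s\,S .
\end{align*}
Thus the left-hand side of \eqref{eq:S1} is $h^2S/12$ times that of
\eqref{eq:scalar}. Since $S=1$ for $\bv_h=\bchi$, the result follows.
\end{proof}

The coefficient of $\dot s$ in \eqref{eq:scalar} equals
$\tau^2(\kappa^2-\frac53s^2)$. It is negative exactly when
$|s|>s_*:=\sqrt{3/5}\,\kappa$. For $|s|\ne s_*$, equation \eqref{eq:scalar} reads
\begin{equation}\label{eq:ode}
\dot s=\lambda(s)s,\qquad
\lambda(s)=\frac{2(1-\omega)\tau s^2+3/(d\tau)+24\nu/h^2}{2\tau^2s^2-1}.
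\end{equation}
The function $\lambda$ is even, and smooth on $(s_*,\infty)$. Since $\tau^2s^2\le3$,
the denominator is at most $5$ and $1/\tau\ge s/\sqrt3$. Hence
\begin{equation}\label{eq:lambda}
\lambda(s)\ge\frac{\sqrt3}{5d}\,s\qquad\text{for }s>s_* .
\end{equation}

\subsection{Blow-up of the semi-discrete problem}

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Let $\nu\ge0$, $\kappa\ge0$, $\omega\in[0,1]$ and $M>\sqrt{3/20}\,\kappa h$. Then
the unforced problem \eqref{eq:S1}--\eqref{eq:S3} has a solution
$\bu_h\in C^\infty([0,T^*);V_h)$, $p_h=0$, with $\bu_h(0)=(2M/h)\bchi$, such that
\[
\norm{\bu_h(0)}_\infty=M,\qquad T^*\le\frac{5h}M,\qquad
\norm{\bu_h(t)}\nearrow\infty\quad\text{as }t\nearrow T^*.
\]
\end{theorem}

\begin{proof}
Put $s_0=2M/h$, so that $s_0>s_*$. Let $s$ be the maximal solution of
\eqref{eq:ode} with $s(0)=s_0$. By \eqref{eq:lambda} it is increasing and
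$(1/s)'\le-\sqrt3/(5d)$. Hence $s$ tends to infinity at a time
$T^*\le5d/(\sqrt3\,s_0)\le5h/M$. By Lemma~\ref{lem:reduction},
$\bu_h=s(t)\bchi$ is the required solution.
\end{proof}

\begin{remark}
Let $C_t=0$. The condition on $M$ then says that the cell Reynolds number $Mh/\nu$
exceeds $(12dC_I/5)^{1/2}$, which is about $16.1$ for $d=3$ and $C_I=36$. In the
under-resolved limit $h\to0$, $\nu/h\to0$, we may take $M=(h+\nu/h)^{1/2}$. The
initial velocities then tend to zero uniformly, while $T^*\le5h^{1/2}\to0$.
\end{remark}

\begin{remark}
The term $-2\tau^2s^2\dot s$ in \eqref{eq:scalar} comes from
$\tilde\bu\otimes\tilde\bu$. If the Reynolds stress is deleted, this term disappears
and the mode decays. The blow-up is not caused by the quadrature. With exact
integration $\tau_M$ is an even function of $y$, and the same computation gives
\eqref{eq:scalar} with $\tau$ and $\tau^2$ replaced by the means of $\tau_M$ and
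$\tau_M^2$ for the weight $y^2$, and $1/\tau$ replaced by the mean of $1/\tau_M$.
The weighted mean of $\tau_M^2s^2$ increases to $3$ as $s\to\infty$, and the mean of
$1/\tau_M$ is at least $s/2$. Large data therefore blow up in this case too.
\end{remark}

\subsection{The fully discrete problem}

\begin{theorem}[Periodic and unbounded discrete solutions]\label{thm:alpha}
Let $\nu\ge0$, $\kappa>0$ and $\omega\in[0,1]$, and consider the unforced
generalised-$\alpha$ discretisation of \eqref{eq:S1}--\eqref{eq:S3}.
\begin{enumerate}
\item If $\rho<1$ and
\begin{equation}\label{eq:alphacond}
\frac3{\sqrt2}\Bigl(1+\frac1d\Bigr)\kappa\dt+\frac{12\nu\dt}{h^2}
\le4\,\frac{1+\rho}{1-\rho},
\end{equation}
there is a non-zero solution with $\bu_h^{n+1}=-\bu_h^n$ for all $n$.
\item If $\rho=1$, there are a solution and a constant $c>0$ with
$\norm{\bu_h^n}\ge cn^2$ for all $n$.
\end{enumerate}
\end{theorem}

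\begin{proof}
Put $s_1=\sqrt3\,\kappa>s_*$. At $s=s_1$ we have $\tau^{-1}=\sqrt2\,\kappa$ and
$2\tau^2s^2-1=2$. Therefore $\dt\,\lambda(s_1)$ is at most the left-hand side of
\eqref{eq:alphacond}.

For the first assertion let $\varepsilon=(1-\rho)/(1+\rho)$, so that
$2\alpha_f-1=2\gamma-1=\varepsilon$ and $2\alpha_m-1=2\varepsilon$. By
\eqref{eq:alphacond}, \eqref{eq:lambda} and continuity, there is $s\ge s_1$ with
$\dt\,\lambda(s)=4/\varepsilon$. Set
\[
\bu_h^n=(-1)^n\frac s\varepsilon\,\bchi,\qquad
\dot\bu_h^n=(-1)^n\frac{2s}{\varepsilon^2\dt}\,\bchi .
\]
Then \eqref{eq:kinematic} holds, and the stage values \eqref{eq:stages} are
$(-1)^{n+1}s\bchi$ and $(-1)^{n+1}\lambda(s)s\bchi$. Lemma~\ref{lem:reduction} shows
that this is a solution.

For the second assertion let $F(s)=s\bigl(\frac12\dt\,\lambda(s)-1\bigr)$. On
$[s_1,\infty)$ this function is continuous and tends to infinity. Moreover
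$F(s)\le s^2/c_0^2$ there for some $c_0>0$, because the denominator in
\eqref{eq:ode} is at least $2$ and the numerator grows linearly. Choose
$y_0>\max\{F(s_1),0\}$. Given $y_n\ge y_0$, choose $r_n\ge s_1$ with $F(r_n)=y_n$
and put $y_{n+1}=y_n+2r_n$. For $\bu_h^n=(-1)^ny_n\bchi$ we obtain
\[
\frac{\bu_h^{n+1}+\bu_h^n}2=(-1)^{n+1}r_n\bchi,\qquad
\frac{\bu_h^{n+1}-\bu_h^n}\dt=(-1)^{n+1}\frac{2(y_n+r_n)}\dt\,\bchi
=(-1)^{n+1}\lambda(r_n)r_n\bchi .
\]
With $\dot\bu_h^n$ defined recursively by \eqref{eq:kinematic}, this is a solution
by Lemma~\ref{lem:reduction}. Finally, $y_{n+1}\ge y_n+2c_0\sqrt{y_n}$. Hence
$\sqrt{y_{n+1}}\ge\sqrt{y_n}+c'$ with $c'=\min\{c_0/2,(c_0\sqrt{y_0})^{1/2}\}$, and
$y_n\ge(c'n)^2$.
\end{proof}

\begin{remark}
For $\rho=\frac12$, $C_t=4$ and $C_I=36$, condition \eqref{eq:alphacond} holds
whenever $\nu\dt/h^2\le1/20$. The steps in Theorem~\ref{thm:alpha} are not uniquely
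solvable. Indeed, $\lambda(s)s\to\mp\infty$ as $s\to\pm s_*$ from inside
$(-s_*,s_*)$, so each step also has a solution with stage amplitude in that
interval. We make no claim about which root a particular non-linear solver selects.
The theorem shows that energy decay cannot be deduced from the equations of the
scheme. In contrast, the results of the next section hold for every discrete
solution.
\end{remark}

\section{Numerical analysis of the dynamic formulation}\label{sec:dynamic}

We return to the general meshes and elements of Section~\ref{sec:notation}. For a
given $\ba\in\widetilde V_h$, which will always be the current stage velocity, the
dissipation is measured by
\[
\triple\BV^2=\nu\norm{\nabla\bv_h}^2+\norm{\tau_1^{-1/2}(\ba)\tilde\bv}_h^2
+\norm{\tau_2^{1/2}(\ba)\div\bv_h}_h^2 .
\]

\subsection{Existence and stability}

By \eqref{eq:inverse} and the condition on $c_1$, the symmetric form
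\[
D_h(\bv_h,\bw_h)=\nu(\nabla\bv_h,\nabla\bw_h)
-\frac\nu{c_1}(\hT\Delta\bv_h,\hT\Delta\bw_h)
\]
is positive semi-definite on $S_h^d$.

\begin{lemma}[Coercivity]\label{lem:coercive}
For all $\ba\in\widetilde V_h$ and $\BV\in X_h$,
\[
\CA(\ba;\BV,\BV)\ge\tfrac12\triple\BV^2\qquad\text{and}\qquad
\CA(\ba;\BV,\BV)\ge D_h(\bv_h,\bv_h).
\]
\end{lemma}

\begin{proof}
Since $\tau_1^{-1}\ge c_1\nu/h_K^2$,
\[
\CA(\ba;\BV,\BV)=\triple\BV^2-(1+\sigma)\nu(\Delta\bv_h,\tilde\bv)_h
\ge\triple\BV^2-2\Bigl(\frac\nu{c_1}\Bigr)^{1/2}\norm{\hT\Delta\bv_h}\,
\norm{\tau_1^{-1/2}\tilde\bv}_h .
\]
By \eqref{eq:inverse} and $c_1\ge4c_{\rm inv}^2$, the subtracted term is at most
$\nu^{1/2}\norm{\nabla\bv_h}\norm{\tau_1^{-1/2}\tilde\bv}_h\le\frac12\triple\BV^2$.
It is also at most
$(\nu/c_1)\norm{\hT\Delta\bv_h}^2+\norm{\tau_1^{-1/2}\tilde\bv}_h^2$, which gives
the second bound.
\end{proof}

The energy argument in the next theorem is that of \cite{Colomes2015,Evans2020},
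applied to the fully discrete scheme.

\begin{theorem}[Existence and stability]\label{thm:stability}
For all $h$ and $\dt$, each step \eqref{eq:D0}--\eqref{eq:D3} has a solution. Every
sequence of solutions satisfies, for $1\le m\le N$,
\begin{equation}\label{eq:stability}
\norm{\ba^m}_h^2+\sum_{n=0}^{m-1}\dt\,\triple{\BU^{n+\theta}}^2
\le\Bigl(\norm{\bu_0}+2\int_0^T\norm\bff\dd t\Bigr)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Give $Z_h$ any inner product $\langle\cdot,\cdot\rangle$, and define the continuous
map $\Phi:Z_h\to Z_h$ by
\[
\langle\Phi(\BU),\BV\rangle=\frac{(\BU^*-\ba^n,\BV^*)_h}{\theta\dt}
+\CC(\BU^*;\BU,\BV)+\CA(\BU^*;\BU,\BV)-(\Pi\bff^n,\BV^*)_h .
\]
Since $\nu+\CU>0$, the coefficient $\tau_1^{-1}$ has a positive lower bound
independent of $\BU$. By Lemma~\ref{lem:coercive},
\[
\langle\Phi(\BU),\BU\rangle\ge c\bigl(\norm{\BU^*}_h^2+\norm{\tilde\bu}_h^2\bigr)
-C\norm{\BU^*}_h ,
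\]
with $c,C>0$ independent of $\BU$. The expression in brackets is the square of a
norm on $Z_h$, so the right-hand side is positive on a large sphere. By Brouwer's
theorem \cite[Chapter~II, Lemma~1.4]{Temam1984}, $\Phi$ has a zero $\BU$. Define
$\ba^{n+1}$ by \eqref{eq:D0}. The residual of \eqref{eq:compact} without the
pressure term is then a linear functional on $X_h$ that vanishes on $Z_h$. By the
definition of $Z_h$, it equals $-(\nabla p_h,\BV^*)_h$ for some $p_h\in Q_h$. This
proves existence.

Now take $\BV=\BU$ in \eqref{eq:compact} and use
\begin{equation}\label{eq:theta}
2\dt\,(\delta\ba^n,\theta\ba^{n+1}+(1-\theta)\ba^n)_h
=\norm{\ba^{n+1}}_h^2-\norm{\ba^n}_h^2+(2\theta-1)\norm{\ba^{n+1}-\ba^n}_h^2 .
\end{equation}
Summation over $n$ gives
\begin{equation}\label{eq:energy}
\frac12\norm{\ba^m}_h^2
+\sum_{n=0}^{m-1}\dt\,\CA(\ba^{n+\theta};\BU^{n+\theta},\BU^{n+\theta})
\le\frac12\norm{\bu_0}^2+\sum_{n=0}^{m-1}\dt\,(\Pi\bff^n,\ba^{n+\theta})_h .
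\end{equation}
Let $Y=\max_n\norm{\ba^n}_h$ and $L=\int_0^T\norm\bff\dd t$. By
Lemma~\ref{lem:coercive}, the left-hand side of \eqref{eq:stability} is at most
$\norm{\bu_0}^2+2LY$. In particular $Y\le\norm{\bu_0}+2L$, and
\eqref{eq:stability} follows.
\end{proof}

\subsection{Convergence to weak solutions}

We extend the stage values $\bu_h$, $\tilde\bu$ and $\ba$ to functions of time that
are constant on each interval $(t_n,t_{n+1})$.

\begin{theorem}[Convergence to a Leray--Hopf solution]\label{thm:weak}
Fix $\nu>0$, $\CU\ge0$, $\bu_0\in H$ and $\bff\in L^2(0,T;L^2(\Omega)^d)$. Consider
any sequence of solutions of \eqref{eq:D0}--\eqref{eq:D3} with $h\to0$ and
$\dt\to0$. Then there are a subsequence and a Leray--Hopf solution $\bu$ of
\eqref{eq:NS} such that $\bu_h\to\bu$ strongly in $L^2(0,T;L^2(\Omega)^d)$ and
weakly in $L^2(0,T;V)$. Moreover, $\int_0^T\norm{\tilde\bu}_h^2\dd t\le Ch^2$, with
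$C$ independent of $h$ and $\dt$.
\end{theorem}

\begin{proof}
In this proof $C$ may depend on the data, on $\nu$ and on the test function, but not
on $h$ or $\dt$.

\textbf{Step 1:} \textit{Uniform bounds.}
Let $\bb_h:[0,T]\to W_h$ be continuous and piecewise linear in time, with
$\bb_h(t_n)=\widetilde\Pi\ba^n$. On $(t_n,t_{n+1})$ put $\bff_h=\Pi\bff^n$ and
$\mu=\triple{\BU^{n+\theta}}$. Then $\bff_h\to\bff$ in $L^2(0,T;L^2(\Omega)^d)$. By
Theorem~\ref{thm:stability}, $\mu$ is bounded in $L^2(0,T)$, and
\begin{equation}\label{eq:bounds}
\norm\ba_h+\norm{\bb_h}\le C,\qquad\norm{\nabla\bu_h}\le C\mu,\qquad
\norm{\tilde\bu}_h\le Ch\mu,\qquad\norm{\bu_h}\le C(1+h\mu).
\end{equation}
In particular, the assertion about $\tilde\bu$ holds.

\textbf{Step 2:} \textit{Consistency.}
Let $\bphi\in\mathscr D$, $\bphi_h=I_h\bphi$ and $\tilde\bphi=\Pi\bphi-\bphi_h$. By
\eqref{eq:Pisol}, $(\bphi_h,\tilde\bphi)\in Z_h$. By \eqref{eq:approx}, on each
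element
\[
|\tilde\bphi|\le Ch_K^2,\qquad|\nabla(\bphi-\bphi_h)|+|\div\bphi_h|\le Ch_K,\qquad
|\Delta\bphi_h|\le C .
\]
We test \eqref{eq:compact} with this pair. Since
$(\delta\ba^n,\Pi\bphi)_h=(\partial_t\bb_h,\bphi)$, we obtain
\begin{equation}\label{eq:consistency}
\frac{\mathrm d}{\mathrm dt}(\bb_h,\bphi)+\frac12(\bu_h\cdot\nabla\bu_h,\bphi_h)
-\frac12(\bu_h\cdot\nabla\bphi_h,\bu_h)+\nu(\nabla\bu_h,\nabla\bphi_h)
=(\bff_h,\bphi)-r_h,
\end{equation}
where
\begin{align*}
r_h={}&\tfrac12(\tilde\bu\cdot\nabla\bu_h,\bphi_h)_h
-\tfrac12(\tilde\bu\cdot\nabla\bphi_h,\bu_h)_h
+(\ba\cdot\nabla\bu_h,\tilde\bphi)_h-(\ba\cdot\nabla\bphi_h,\tilde\bu)_h\\
&-\nu(\Delta\bu_h,\tilde\bphi)_h-\sigma\nu(\tilde\bu,\Delta\bphi_h)_h
+(\tau_1^{-1}\tilde\bu,\tilde\bphi)_h+(\tau_2\div\bu_h,\div\bphi_h)_h .
\end{align*}
By \eqref{eq:bounds} and \eqref{eq:inverse}, each of the first six terms is bounded
by $Ch(1+\mu^2)$. At every quadrature point
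$\tau_1^{-1}|\tilde\bphi|^2+\tau_2|\div\bphi_h|^2\le Ch^2(1+|\ba|)$, so the
Cauchy--Schwarz inequality bounds the last two terms by $Ch\mu$. Thus
$\int_0^T|r_h|\dd t\le Ch$. Using \eqref{eq:bounds} in \eqref{eq:consistency}, we
also get $|\frac{\mathrm d}{\mathrm dt}(\bb_h,\bphi)|\le
C(1+\mu+\norm{\bff_h}+h\mu^2)$, and therefore
\begin{equation}\label{eq:equicont}
|(\bb_h(t)-\bb_h(t'),\bphi)|\le C\bigl(|t-t'|^{1/2}+h\bigr).
\end{equation}

\textbf{Step 3:} \textit{Compactness.}
The functions $(\bb_h(\cdot),\bphi)$ are continuous and uniformly bounded. As
$h\to0$ along the sequence, \eqref{eq:equicont} makes them equicontinuous. Apply the
Arzel\`a--Ascoli theorem for $\bphi$ in a countable subset of $\mathscr D$ that is
dense in $H$, and use $\norm{\bb_h}\le C$. This yields a subsequence and a weakly
continuous $\bu:[0,T]\to H$ such that
\begin{equation}\label{eq:weakunif}
(\bb_h(t),\bphi)\to(\bu(t),\bphi)\quad\text{uniformly in }t,
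\qquad\text{for every }\bphi\in H .
\end{equation}
For $t\in(t_n,t_{n+1})$ we have
$\bb_h(t_n+\theta\dt)=\bu_h(t)+\widetilde\Pi\tilde\bu(t)$. Together with
\eqref{eq:bounds}, this shows that
\begin{equation}\label{eq:moments}
(\bu_h-\bu,\bphi)\to0\quad\text{in }L^2(0,T)
\end{equation}
for $\bphi\in H$. If $q\in C^\infty(\overline\Omega)$, then $(\bu,\nabla q)=0$ and,
by \eqref{eq:D2},
\[
(\bu_h,\nabla q)=(\bu_h,\nabla(q-I_hq))-(\tilde\bu,\nabla I_hq)_h\to0
\quad\text{in }L^2(0,T).
\]
Since $\bu_h$ is bounded in $L^2(0,T;V)$, \eqref{eq:moments} extends by density to
all $\bphi\in L^2(\Omega)^d$. It follows that $\bu_h\rightharpoonup\bu$ in
$L^2(0,T;V)$. For every $\varepsilon>0$, an expansion in eigenfunctions of the
Laplacian gives finitely many $\bphi_j\in L^2(\Omega)^d$ such that
$\norm\bv^2\le\sum_j(\bv,\bphi_j)^2+\varepsilon\norm{\nabla\bv}^2$ for all
$\bv\in V$. Applying this to $\bu_h-\bu$ proves the strong convergence.

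\textbf{Step 4:} \textit{The limit equation.}
Integrate \eqref{eq:consistency} over $(0,t)$. We have $\bb_h(0)=\Pi\bu_0\to\bu_0$
in $L^2$ and $\bphi_h\to\bphi$ in $W^{1,\infty}$. Steps 2 and 3 allow us to pass to
the limit in every term. As $\bu$ is solenoidal, the two convective terms combine,
and we obtain \eqref{eq:weak}.

\textbf{Step 5:} \textit{The energy inequality.}
Fix $t\in(0,T]$, and let $t_m$ be the first time level with $t_m\ge t$. By
\eqref{eq:weakunif}, $(\bb_h(t_m),\bu(t))\to\norm{\bu(t)}^2$, so that
$\norm{\bu(t)}\le\liminf\norm{\ba^m}_h$. The last sum in \eqref{eq:energy} tends to
$\int_0^t(\bff,\bu)\dd s$. By Lemma~\ref{lem:coercive}, the sum on the left of
\eqref{eq:energy} is at least $\int_0^tD_h(\bu_h,\bu_h)\dd s$.

Let $\bw$ be smooth on $\overline\Omega\times[0,T]$ and $\bw_h=I_h\bw$. Since $D_h$
is positive semi-definite,
$D_h(\bu_h,\bu_h)\ge2D_h(\bu_h,\bw_h)-D_h(\bw_h,\bw_h)$. Moreover
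$\norm{\hT\Delta\bw_h}\le Ch$ and $\norm{\hT\Delta\bu_h}\le C\mu$. Hence
\[
\liminf\int_0^tD_h(\bu_h,\bu_h)\dd s
\ge\nu\int_0^t\bigl\{2(\nabla\bu,\nabla\bw)-\norm{\nabla\bw}^2\bigr\}\dd s .
\]
Letting $\bw\to\bu$ in $L^2(0,T;H^1(\Omega)^d)$, we deduce \eqref{eq:leray} from
\eqref{eq:energy}.
\end{proof}

Whenever the Leray--Hopf solution is unique, as it is for $d=2$, the whole sequence
converges.

\subsection{An error estimate uniform in the viscosity}

We now assume more regularity, but no smallness.

\begin{assumption}\label{ass:regular}
Problem \eqref{eq:NS} has a solution with $\bu(t)\in V\cap H$ for all $t$, and
\[
\bu\in C\bigl([0,T];W^{1,\infty}(\Omega)^d\cap H^{k+1}(\Omega)^d\bigr)
\cap H^2\bigl(0,T;H^2(\Omega)^d\bigr),\qquad
p\in L^2\bigl(0,T;H^{k+1}(\Omega)\bigr).
\]
\end{assumption}

We write $\bu^{n+\theta}=\theta\bu(t_{n+1})+(1-\theta)\bu(t_n)$ and
\[
\varepsilon_h=(\nu+h)^{1/2}h^k,\qquad
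\varepsilon_t=\bigl(\theta-\tfrac12\bigr)\dt+\dt^2 .
\]

\begin{theorem}[A priori error estimate]\label{thm:error}
Let Assumption~\ref{ass:regular} hold and $0\le\nu\le1$. Suppose that
$\CU+\nu/h\ge\CU_0$ for some $\CU_0>0$. There are $\dt_0>0$ and $C$ such that, for
$\dt\le\dt_0$, every solution of \eqref{eq:D0}--\eqref{eq:D3} satisfies
\begin{multline}\label{eq:error}
\max_{0\le n\le N}\norm{\bu(t_n)-\widetilde\Pi\ba^n}^2
+\sum_{n=0}^{N-1}\dt\Bigl\{\norm{\bu^{n+\theta}-\bu_h^{n+\theta}}^2\\
+\nu\norm{\nabla(\bu^{n+\theta}-\bu_h^{n+\theta})}^2
+h^{-1}\norm{\tilde\bu^{n+\theta}}_h^2\Bigr\}
\le C\bigl(\varepsilon_h^2+\varepsilon_t^2\bigr).
\end{multline}
The constants $\dt_0$ and $C$ depend only on $\Omega$, $T$, $k$, the shape
regularity, the quadrature rule, $c_1$, $c_2$, $\CU$, $\CU_0$ and the norms in
Assumption~\ref{ass:regular}.
\end{theorem}

\begin{proof}
Throughout, $C$ denotes a constant with the stated dependence.

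\textbf{Step 1:} \textit{The comparison pair.}
Fix $n$ and write $\bw=\bu^{n+\theta}$. Define
\[
\bw_h=I_h\bw,\qquad\bz=\Pi\bw,\qquad\tilde\bw=\bz-\bw_h,\qquad
\BW=(\bw_h,\tilde\bw),
\]
and put $\bet=\bw-\bw_h$ and $\bxi=\bw-\bz$, so that $\tilde\bw=\bet-\bxi$. Since
$\BW^*=\bz$, \eqref{eq:Pisol} gives $\BW\in Z_h$. By \eqref{eq:approx},
\begin{gather}
\norm\bz_\infty+\norm{\nabla\bw_h}_\infty+\norm{\hT^{-1}\tilde\bw}_\infty\le C,
\label{eq:Wsup}\\
\norm{\hT^{-1}\bxi}+\norm{\hT^{-1}\tilde\bw}+\norm{\nabla\bet}
+\norm{\hT\Delta\bet}\le Ch^k .\label{eq:WL2}
\end{gather}
The discrete errors are
\[
\be^n=\ba^n-\Pi\bu(t_n),\qquad\BE=(\be_h,\tilde\be)=\BU-\BW\in Z_h,\qquad
\be=\BE^*=\ba-\bz .
\]
Note that $\be^0=\boldsymbol0$ and $\be=\theta\be^{n+1}+(1-\theta)\be^n$. The
hypothesis $\CU+\nu/h\ge\CU_0$ gives $\tau_1\le Ch_K$ and $h_K\le C\tau_2$.
Consequently,
\begin{equation}\label{eq:floor}
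\norm{\tilde\be}_h\le Ch^{1/2}\triple\BE,\qquad
\norm{\hT^{1/2}\div\be_h}\le C\triple\BE,\qquad
\norm{\be_h}\le\norm\be_h+Ch^{1/2}\triple\BE .
\end{equation}

\textbf{Step 2:} \textit{The error equation.}
Let $\bar p$ be the mean of $p$ over $(t_n,t_{n+1})$, and let
$\mathcal F(\bv)=\bv\cdot\nabla\bv-\nu\Delta\bv$. Averaging \eqref{eq:NS} over the
step gives
\[
\frac{\bu(t_{n+1})-\bu(t_n)}\dt+\mathcal F(\bw)+\nabla\bar p=\bff^n+\brho^n,\qquad
\brho^n=\mathcal F(\bw)-\frac1\dt\int_{t_n}^{t_{n+1}}\mathcal F(\bu)\dd t .
\]
The map $\mathcal F:H^2\to L^2$ is Lipschitz on bounded sets, uniformly for
$\nu\le1$, and $\mathcal F(\bu)\in H^2(0,T;L^2(\Omega)^d)$. We compare both terms of
$\brho^n$ with $\mathcal F(\bu(t_n+\dt/2))$. Taylor's formula then gives
\begin{equation}\label{eq:rho}
\sum_{n=0}^{N-1}\dt\,\norm{\brho^n}^2\le C\varepsilon_t^2 .
\end{equation}
Now take $\BV=\BE$ in \eqref{eq:compact}. Using $\CC(\ba;\BE,\BE)=0$ and
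$\ba=\bz+\be$, we obtain
\begin{equation}\label{eq:erroreq}
(\delta\be^n,\be)_h+\CA(\ba;\BE,\BE)=\sum_{j=1}^5R_j,
\end{equation}
where
\begin{align*}
R_1&=-\CC(\be;\BW,\BE),&
R_2&=(\Pi(\bw\cdot\nabla\bw),\be)_h-\CC(\bz;\BW,\BE),\\
R_3&=-\nu(\Pi\Delta\bw,\be)_h-\CA(\ba;\BW,\BE),&
R_4&=(\Pi\nabla\bar p,\be)_h,\qquad R_5=-(\Pi\brho^n,\be)_h .
\end{align*}

\textbf{Step 3:} \textit{The convective terms.}
Let $\zeta=\bw_h\cdot\be_h-I_h(\bw_h\cdot\be_h)$. Both $\bb=\be$ and $\bb=\bz$ are
orthogonal to $\nabla S_h$ in $(\cdot,\cdot)_h$. For these two fields, the product
rule therefore gives
\begin{equation}\label{eq:Csplit}
\CC(\bb;\BW,\BE)=(\bb\cdot\nabla\bw_h,\be)_h-\tfrac12(\bb,\nabla\zeta)_h
-(\bb\cdot\nabla\be_h,\tilde\bw)_h .
\end{equation}
Take $\bb=\be$. By \eqref{eq:Wsup}, Lemma~\ref{lem:commutator} and the inverse
inequality,
\[
|R_1|\le C\norm\be_h\bigl(\norm\be_h+\norm{\be_h}\bigr).
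\]

Next take $\bb=\bz$ and write $\be=\be_h+\tilde\be$. By
Assumption~\ref{ass:quadrature}, the sums that do not contain $\tilde\be$ are exact
integrals. Thus
\[
R_2=\bigl(\Pi(\bw\cdot\nabla\bw)-\bz\cdot\nabla\bw_h,\tilde\be\bigr)_h
+\tfrac12(\bz,\nabla\zeta)+B,
\]
with
\[
B=(\bw\cdot\nabla\bw-\bz\cdot\nabla\bw_h,\be_h)+(\bz\cdot\nabla\be_h,\tilde\bw).
\]
We have
\begin{equation}\label{eq:convdiff}
\bw\cdot\nabla\bw-\bz\cdot\nabla\bw_h=\bw\cdot\nabla\bet+\bxi\cdot\nabla\bw_h ,
\end{equation}
and the $L^2$-norm of this field is at most $Ch^k$. Since $H^{k+1}(\Omega)$ is an
algebra, $\bw\cdot\nabla\bw=\div(\bw\otimes\bw)$ is bounded in $H^k$. Hence the
piecewise polynomial $\Pi(\bw\cdot\nabla\bw)-\bz\cdot\nabla\bw_h$ also has
$L^2$-norm at most $Ch^k$. By \eqref{eq:equiv} and \eqref{eq:floor}, the first term
of $R_2$ is bounded by $Ch^{k+1/2}\triple\BE$. For the second term, $\bw\in H$ and
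$\zeta\in H^1(\Omega)$ give
$|(\bz,\nabla\zeta)|=|(\bxi,\nabla\zeta)|\le Ch^{k+1}\norm{\be_h}$.

Estimated separately, each of the two terms of $B$ would only be of order $h^k$.
Their leading parts cancel, owing to the choice of $\tilde\bw$. Indeed, integration
by parts gives $(\bw\cdot\nabla\bet,\be_h)=-(\bw\cdot\nabla\be_h,\bet)$, while
\[
(\bz\cdot\nabla\be_h,\tilde\bw)=(\bw\cdot\nabla\be_h,\bet)
-(\bw\cdot\nabla\be_h,\bxi)-(\bxi\cdot\nabla\be_h,\tilde\bw).
\]
With \eqref{eq:convdiff}, this yields
\[
B=(\bxi\cdot\nabla\bw_h,\be_h)-(\bw\cdot\nabla\be_h,\bxi)
-(\bxi\cdot\nabla\be_h,\tilde\bw).
\]
Since $\bxi$ is orthogonal to $W_h$, in the middle term we may replace $\bw$ on each
element by $\bw-\bw(\bx_K)$, where $\bx_K\in K$. This difference is bounded by
$Ch_K$. The inverse inequality and \eqref{eq:Wsup}--\eqref{eq:WL2} now give
$|B|\le C\norm\bxi\norm{\be_h}\le Ch^{k+1}\norm{\be_h}$. Therefore
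\[
|R_2|\le Ch^{k+1/2}\triple\BE+Ch^{k+1}\norm{\be_h}.
\]

\textbf{Step 4:} \textit{The viscous and stabilisation terms.}
Integrating by parts in $(\Delta\bw,\be_h)$ and using $\Delta\bw_h\in W_h$, we get
\[
R_3=\nu(\nabla\bet,\nabla\be_h)-\nu(\Pi\Delta\bet,\tilde\be)_h
+\sigma\nu(\tilde\bw,\Delta\be_h)
-(\tau_1^{-1}\tilde\bw,\tilde\be)_h-(\tau_2\div\bw_h,\div\be_h)_h .
\]
By \eqref{eq:WL2}, \eqref{eq:inverse} and $\tau_1^{-1}\ge c_1\nu/h_K^2$, the first
three terms are bounded by $C\nu^{1/2}h^k\triple\BE$. The last two contain $|\ba|$,
for which no pointwise bound is available. Put
$\psi=\hT^{-1}|\tilde\bw|+|\div\bw_h|$. As $\div\bw_h=-\div\bet$, we have
$\norm\psi_h\le Ch^k$ and $\norm\psi_\infty\le C$. Since $|\ba|\le C+|\be|$, at
every quadrature point
\[
h_K^2\tau_1^{-1}=c_1\tau_2\le C(\nu+h+h|\be|).
\]
It follows that
\[
\norm{\tau_1^{-1/2}\tilde\bw}_h^2+\norm{\tau_2^{1/2}\div\bw_h}_h^2
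\le C(\nu+h)\norm\psi_h^2+Ch\norm\psi_\infty\norm\psi_h\norm\be_h
\le C\bigl(\varepsilon_h^2+\norm\be_h^2\bigr).
\]
The Cauchy--Schwarz inequality then gives
\[
|R_3|\le C\bigl(\varepsilon_h+\norm\be_h\bigr)\triple\BE .
\]

\textbf{Step 5:} \textit{The pressure and the conclusion.}
Let $\pi=\bar p-I_h\bar p$. Since $\BE\in Z_h$,
\[
R_4=(\Pi\nabla\pi,\be)_h=-(\pi,\div\be_h)+(\Pi\nabla\pi,\tilde\be)_h .
\]
By \eqref{eq:approx} and \eqref{eq:floor},
$|R_4|\le Ch^{k+1/2}|\bar p|_{k+1}\triple\BE$. Finally,
$|R_5|\le\norm{\brho^n}\norm\be_h$.

We insert these bounds into \eqref{eq:erroreq} and eliminate $\norm{\be_h}$ by
\eqref{eq:floor}. Lemma~\ref{lem:coercive}, identity \eqref{eq:theta} applied to
$\be^n$, and Young's inequality lead to
\[
\frac{\norm{\be^{n+1}}_h^2-\norm{\be^n}_h^2}\dt+\frac12\triple\BE^2
\le C_*\bigl(\norm{\be^{n+1}}_h^2+\norm{\be^n}_h^2\bigr)
+C\varepsilon_h^2\bigl(1+|\bar p|_{k+1}^2\bigr)+C\norm{\brho^n}^2 .
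\]
Let $\dt_0=1/(2C_*)$. The sum of $\dt\,|\bar p|_{k+1}^2$ over the steps is at most
$\int_0^T|p|_{k+1}^2\dd t$. The discrete Gronwall lemma and \eqref{eq:rho} therefore
give
\[
\max_n\norm{\be^n}_h^2+\sum_{n=0}^{N-1}\dt\,\triple{\BE^{n+\theta}}^2
\le C\bigl(\varepsilon_h^2+\varepsilon_t^2\bigr).
\]
Since
\[
\bu(t_n)-\widetilde\Pi\ba^n=(I-\Pi)\bu(t_n)-\widetilde\Pi\be^n,\qquad
\bw-\bu_h=\bet-\be_h,\qquad\tilde\bu=\tilde\bw+\tilde\be,
\]
estimate \eqref{eq:error} follows from \eqref{eq:approx} and \eqref{eq:floor}.
\end{proof}

\begin{remark}
For a fixed $\CU>0$, Theorem~\ref{thm:error} holds with $\CU_0=\CU$ for all $h$ and
all $\nu\in[0,1]$. It includes the Euler equations on the torus. The term
$c_2\CU/h_K$ in \eqref{eq:tau} plays the role that $2/\dt$ plays in $\tau_M^{-1}$ at
a fixed Courant number, but it does not tie the stabilisation to the time step. For
$\CU=0$ and fixed $\nu>0$, the theorem applies with $\CU_0=\nu$ and gives the optimal
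order $k$ in the energy norm. As always, for no-slip flows the norms in
Assumption~\ref{ass:regular} may themselves grow as $\nu\to0$.
\end{remark}

\begin{remark}
The dynamic subscale enters the proof through \eqref{eq:erroreq}. The time
difference acts on $\bu_h+\tilde\bu$ and is tested with the sum $\be_h+\tilde\be$.
It therefore produces an energy, however the exact velocity is divided between
$\bw_h$ and $\tilde\bw$. We used this freedom to put $\BW$ in $Z_h$, which removes
the discrete pressure, and to obtain the cancellation in $B$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The residual-based VMS model with quasi-static subscales is not energy stable. Its
Reynolds stress depends on the resolved acceleration and can reverse the sign of the
inertia of a mesh-scale mode. With the standard parameters, this leads to
finite-time blow-up of the semi-discrete problem, and to undamped or unbounded
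solutions of the fully discrete one.

The skew-symmetric model with dynamic non-linear subscales also contains the cross
and Reynolds stresses, but it admits a convergence theory. For data of any size its
solutions converge, along subsequences, to Leray--Hopf solutions, with no coupling
between the time step and the mesh size. With a positive reference speed in the
stabilisation parameter, it approximates smooth flows with order $k+\frac12$ in the
convection-dominated regime, uniformly in the viscosity. We have not proved a local
energy inequality for the limit, nor a bound uniform in the viscosity for $\CU=0$.
Both questions remain open.

\end{document}
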